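# A short proof of the Poisson law for the shortest figure-eight geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang recently proved that the lengths of figure-eight geodesics on a Weil–Petersson random surface of genus $g$, centered at $\log g-\log\log g$, converge to a Poisson process. Most of that proof estimates the ways in which the pairs of pants containing these geodesics can cross. We give a short proof that counts no crossing configuration. A wide collar around a pair of pants rules out crossings, and the absence of such a collar is detected by disjoint simple curves. The argument gives total variation convergence of the whole process on every left half-line. It also recovers Huang's results on cuff shapes and moments.

## 1. Introduction

Let $X$ be a closed hyperbolic surface of genus $g$, sampled from the Weil–Petersson probability measure. A *figure-eight* is a primitive unoriented closed geodesic with exactly one self-intersection. Put

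$$a_g=\log g-\log\log g,\qquad \Xi_g=\sum_{\beta\ \text{figure-eight}}\delta_{\ell(\beta)-a_g},$$

and let $\Pi$ be the Poisson process on $\mathbb R$ with intensity $\lambda(ds)=e^s\,ds/(8\pi^2)$.

**Theorem 1** (Huang [H, Theorem 1.1]). *As $g\to\infty$, $\Xi_g$ converges in distribution to $\Pi$ for the vague topology. The vector of counts of $\Xi_g$ in finitely many fixed disjoint bounded intervals converges in total variation to the corresponding vector for $\Pi$. So does the vector of counts in finitely many fixed half-lines $(-\infty,s_i]$.*

**Previous work.** Mirzakhani and Petri [MP] proved a Poisson law for geodesics of bounded length by the method of factorial moments. Nie, Wu and Xue [NWX] showed that the shortest figure-eight typically has length between $(1-\varepsilon)\log g$ and $2\log g$. He, Shen, Wu and Xue [HSWX] proved that its length is tight around $a_g$.

To my knowledge, Huang's is the only previous proof of Theorem 1. Each figure-eight lies in a pair of pants, and tuples of disjoint pants can be counted by Mirzakhani's integration formula. The difficulty is to control pants that meet. Huang does this by classifying the subsurfaces filled by a disjoint tuple and one further curve [H, Sections 2, 4–6 and Appendices B–C]. That analysis uses the McShane–Mirzakhani identity, the pair estimates of [HSWX], and estimates of Wu and Xue on filling geodesics and on subsurfaces of growing complexity.

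**What is new.** We replace that analysis by one lemma of elementary hyperbolic geometry (Lemma 3) and one further use of Mirzakhani's formula (in Proposition 6). No result of [H] is used. The proof gives a stronger statement.

**Theorem 2.** *For every $S\in\mathbb R$, the total variation distance between the laws of $\Xi_g|_{(-\infty,S]}$ and $\Pi|_{(-\infty,S]}$ tends to $0$.*

Every count vector in Theorem 1 is a function of one such restriction. So is $\Xi_g(\varphi)$ for $\varphi\in C_c(\mathbb R)$, and convergence in law of these integrals is equivalent to vague convergence in distribution [K, Theorem 4.11]. Thus Theorem 2 implies all of Theorem 1.

**The idea.** Let $L=a_g+S$. We bound the proportion of relevant pants with no embedded collar of width $w$ by $O(L^2e^{2w}/g)$. A collar of width about $L/2$ would contain every closed curve of length at most $L$ that meets the pants, but at this width the bound is of order $L$. However, a figure-eight can be trapped in the collar one loop at a time. If its cuffs have length at least $b$, width $(L-b)/2+2$ is enough. With $b=2\log L$ the bound becomes $O(1/L)$, and figure-eights with a cuff shorter than $b$ are negligible.

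**Credit.** Building a pair of pants from a maximal collar is classical. It was used to find wide collars on random surfaces in [NWX, Theorem 2], [MT] and [HHH, Proposition 5.3]. Discarding short cuffs comes from [HSWX]. Passing to a subfamily with disjoint pants comes from [H], and Lemma 5 is a standard volume computation, arranged as in [H, Section 3 and Appendix A]. The new step is to define the subfamily by collars.

Sections 2–6 prove Theorem 2. Section 7 derives the other main results of [H].

## 2. Standard facts

A *pair of pants in $X$* is a hyperbolic three-holed sphere with geodesic boundary, embedded in $X$ except that two of its three boundary curves (*cuffs*) may be glued together. If no cuffs are glued we call it *embedded*. Write $V_{h,n}(\mathbf x)$ for the Weil–Petersson volume in genus $h$ with boundary lengths $\mathbf x$. Put $V_{h,n}=V_{h,n}(\mathbf 0)$ and $V_g=V_{g,0}$, and recall that $V_{0,3}(\mathbf x)=1$. Throughout, $g$ is large.

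**(F1) Figure-eights** [B, §4.2]. A figure-eight lies in the interior of a unique pair of pants and cuts it into three annuli, one along each cuff. It consists of two geodesic loops, freely homotopic to two of the cuffs, called its *winding cuffs*. Each pair of pants carries exactly one figure-eight for each choice of the third cuff. If the winding cuffs have lengths $x\le y$ and the third cuff has length $z$, we call $(x,y,z)$ the *triple* of the figure-eight. Its length $\ell=\ell(x,y,z)$ satisfies

$$\cosh\frac\ell2=\cosh\frac z2+2\cosh\frac x2\cosh\frac y2. \tag{1}$$

In particular, $x+y<\ell$ and $z<\ell$.

**(F2) Mirzakhani's formula** [M, Theorem 7.1]; see [W, §4] for the constant. Let $\Gamma$ be an ordered tuple of disjoint, non-isotopic, essential, oriented simple closed curves. The expected number of geodesic multicurves in its mapping class orbit with length vector in $d\mathbf x$ is

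$$c_\Gamma\,V_g^{-1}\,V_\Gamma(\mathbf x)\prod_i x_i\,d\mathbf x .$$

Here $V_\Gamma$ is the product of the volumes of the pieces obtained by cutting along $\Gamma$. We have $c_\Gamma\le1$, with equality if no piece is a one-holed torus.

**(F3) Volume asymptotics** [MZ, Theorem 1.2]. Put $v(d)=(4\pi^2)^d\,d!/\sqrt{d+1}$. There is a universal $C_0>0$ such that, with $d=2h-3+n\ge0$,

$$V_{h,n}=C_0\,v(d)\left(1+O_n\Big(\frac1{d+1}\Big)\right).$$

**(F4) Boundary lengths** [NWX, Lemma 22 of the arXiv version]. For $h,n\ge1$ and all $\mathbf x$,

$$1-\frac{c_n|\mathbf x|^2}{h}\ \le\ \frac{V_{h,n}(\mathbf x)\prod_i x_i}{V_{h,n}\prod_i2\sinh(x_i/2)}\ \le\ 1 .$$

For $h=0$ the quotient is $O_n(1)$, because $V_{0,n}(\mathbf x)$ is a polynomial [M].

## 3. Two lemmas on collars

A compact hyperbolic surface $Y$ with geodesic boundary has a *boundary collar of width $w$* if the normal exponential map embeds $\partial Y\times[0,w)$ in $Y$. An embedded pair of pants $P\subset X$ has an *outer collar of width $w$* if $X\setminus\operatorname{int}P$ has a boundary collar of width $w$.

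**Lemma 3.** *Let $6\le b\le L/2$, and let $P\subset X$ be an embedded pair of pants with an outer collar of width*

$$w=\frac{L-b}{2}+2 .$$

*Let $\beta$ be a figure-eight of length at most $L$ whose pair of pants $Q$ has all cuffs of length at least $b$. If $P\cap Q\neq\emptyset$, then $P=Q$.*

*Proof.* The open $w$-neighborhood $U$ of $P$ deformation retracts onto $P$, and $P$ has geodesic boundary. Hence

$(*)$ a closed geodesic freely homotopic to a curve in $U$ lies in $P$.

*Step 1: $\beta$ comes within distance $1$ of $P$.* Suppose not. Then the cuffs of $P$ miss $\beta$. None of them enters $\operatorname{int}Q$: inside one of the three annuli of $Q\setminus\beta$, it would either form a geodesic bigon with a cuff of $Q$ or be a second closed geodesic homotopic to that cuff. So the connected set $\operatorname{int}Q$, which contains $\beta$, is disjoint from $P$.

Since $P$ and $Q$ meet, they therefore lie on opposite sides of a common cuff $c$. The outer half-collar of $c$ of width $1$ misses $\beta$, so it lies in the annulus of $Q$ between $c$ and $\beta$. But its area is $\ell(c)\sinh1\ge6\sinh 1>2\pi=\operatorname{area}Q$, a contradiction.

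*Step 2: the first loop lies in $U$.* Let $\beta_1,\beta_2$ be the loops of $\beta$, numbered so that $\beta_1$ comes within distance $1$ of $P$. Their lengths satisfy $\ell_1,\ell_2\ge b$ and $\ell_1+\ell_2\le L$. Every point of $\beta_1$ is within distance $1+\ell_1/2\le1+(L-b)/2<w$ of $P$. By $(*)$, the cuff $c_1$ of $Q$ homotopic to $\beta_1$ lies in $P$.

*Step 3: so does the second.* Lift $\beta_1$ to a geodesic segment in $\mathbb H^2$. Let $\rho$ be the distance from its endpoints to the axis of the corresponding deck transformation, which is a lift of $c_1$. The displacement formula for a hyperbolic isometry reads

$$\sinh\frac{\ell_1}2=\cosh\rho\,\sinh\frac{\ell(c_1)}2 .$$

Since $\ell(c_1)\ge b\ge6$, it gives

$$\rho\le\frac{\ell_1-b}2+\log\frac2{1-e^{-6}}\le\frac{\ell_1-b}2+1 .$$

The double point of $\beta$ is within distance $\rho$ of $c_1\subset P$. So every point of $\beta_2$ is within distance $\rho+\ell_2/2\le(L-b)/2+1<w$ of $P$.

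Thus $\beta\subset U$. By $(*)$ we have $\beta\subset P$, and $P=Q$ by (F1). ∎

**Lemma 4.** *Let $Y$ be a compact connected hyperbolic surface with geodesic boundary and $|\chi(Y)|\ge2$. Suppose $Y$ has no boundary collar of width $w$. Then $Y$ contains an embedded pair of pants with one or two cuffs in $\partial Y$, of total length $a$ say, whose other cuffs have total length at most $a+4w$.*

*Proof.* Let $w'<w$ be the largest width of a boundary collar. Two perpendiculars to $\partial Y$ of length $w'$ then meet head-on and form a simple geodesic arc $\sigma$ of length $2w'$.

Take a regular neighborhood of the union of $\sigma$ and the one or two components of $\partial Y$ that it meets. This is a three-holed sphere. Its new boundary curves are homotopic to curves that together run once along those components and twice along $\sigma$. None is contractible, since there are no geodesic bigons and $Y$ is not an annulus.

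Straightening the new curves gives a pair of pants and does not increase their lengths. If a straightened curve falls on $\partial Y$, the required inequality only improves. Finally, $|\chi(Y)|\ge2$ excludes having all three cuffs in $\partial Y$ or two cuffs glued together. ∎

## 4. Counting pants with disjoint interiors

A *pattern* consists of $k$ numbered pairs of pants with numbered cuffs, some of the cuffs being glued in pairs, such that every component of the resulting surface has boundary. A glued pair of cuffs is an *inner curve* and an unglued cuff is an *outer curve*.

A *copy* of the pattern in $X$ is a $k$-tuple of pairs of pants with numbered cuffs and disjoint interiors, in which two cuffs coincide if they are glued in the pattern and are disjoint otherwise. Its length vector $\mathbf x$ has one entry for each curve. Put

$$W(\mathbf x)=\prod_{i\ \rm inner}x_i\prod_{i\ \rm outer}2\sinh\frac{x_i}2 .$$

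**Lemma 5.** *Fix a pattern. The expected number of copies with length vector in $d\mathbf x$ is $O_k(g^{-k})\,W(\mathbf x)\,d\mathbf x$. The copies with disconnected complement contribute $O_k(g^{-k-1})\,W(\mathbf x)\,d\mathbf x$, and those with connected complement contribute*

$$(8\pi^2g)^{-k}\left(1+O_k\Big(\frac{1+|\mathbf x|^2}g\Big)\right)W(\mathbf x)\,d\mathbf x .$$

*Proof.* Orient each curve so that the pants of its first-numbered cuff lies on its left. A copy is then determined by its oriented multicurve. Its mapping class orbit is determined by the partition of the outer curves among the $j$ complementary components and by the genera of those components. There are $O_k(1)$ partitions. If the components have types $(h_i,n_i)$, then $d_i=2h_i-3+n_i\ge0$, and additivity of the Euler characteristic gives

$$d:=d_1+\dots+d_j=(2g-3)-(k+j-1).$$

By (F2)–(F4), each orbit contributes $O_k(1)\,V_g^{-1}\prod_iv(d_i)\,W(\mathbf x)\,d\mathbf x$. For every $n\ge0$,

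$$\sum_{i=0}^nv(i)v(n-i)\le v(n)\sum_{i=0}^n\binom ni^{-1}\le3v(n).$$

So for a fixed partition, the sum of $\prod_iv(d_i)$ over all genera is at most $3^{j-1}v(d)$. By (F3),

$$C_0\,v(d)/V_g=(8\pi^2g)^{-(k+j-1)}\big(1+O_k(1/g)\big).$$

This proves both upper bounds. For $j=1$ there is exactly one orbit, and it has $c_\Gamma=1$. The last display and (F2)–(F4) then give the asymptotic formula. ∎

## 5. Factorial moments of collared figure-eights

On the space of triples $\{0<x\le y,\ z>0\}$ define

$$d\eta=\frac1{\pi^2g}\sinh\frac x2\sinh\frac y2\sinh\frac z2\,dx\,dy\,dz,\qquad \Omega_L=\{\ell(x,y,z)\le L\}.$$

For the pattern of $m$ unglued pants, $(8\pi^2g)^{-m}W(\mathbf x)\,d\mathbf x$ is $\eta^{\otimes m}$.

Let $6\le b\le L/2$ and $L\le2\log g$, and put

$$w=\frac{L-b}2+2,\qquad \epsilon=\frac{L^2e^{L-b}}g,\qquad D=\{(x,y,z)\in\Omega_L:\ b\le x<y,\ z\ge L-b\}.$$

Since $x+y<L$ and $z<L$ on $\Omega_L$, we have

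$$b\le x<y<z<L\quad\text{on }D. \tag{2}$$

In particular, a pair of pants with such cuff lengths is embedded, and it carries exactly one figure-eight with triple in $D$.

Call a figure-eight *collared* if its triple lies in $D$ and its pair of pants has an outer collar of width $w$. Let $\xi$ be the point process of triples of collared figure-eights, and let $\alpha_m$ be its $m$-th factorial moment measure. Thus $\alpha_m(B)$ is the expected number of ordered $m$-tuples of distinct collared figure-eights whose triples form a point of $B\subset D^m$.

**Proposition 6.** *For each $m\ge1$ there is $C_m$ such that for large $g$, uniformly in $L$ and $b$,*

$$(1-C_m\epsilon)\,\eta^{\otimes m}\le\alpha_m\le(1+C_m\epsilon)\,\eta^{\otimes m}\quad\text{on }D^m.$$

*Proof. Upper bound.* By (2), distinct collared figure-eights have distinct pairs of pants. By Lemma 3 these are disjoint. So each tuple counted by $\alpha_m$ gives a different copy of the pattern of $m$ unglued pants. Apply Lemma 5, noting that $L^2/g\le\epsilon$.

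*Lower bound.* Consider copies $(P_1,\dots,P_m)$ of the unglued pattern with length vector in $D^m$ and connected complement $Y=X\setminus\bigcup_i\operatorname{int}P_i$. By Lemma 5 their intensity is $(1+O_m(\epsilon))\,\eta^{\otimes m}$. If $Y$ has a boundary collar of width $w$, then each $P_i$ has an outer collar of width $w$, and the copy is counted by $\alpha_m$. It remains to show that the other copies have intensity $O_m(\epsilon)\,\eta^{\otimes m}$.

For such a copy, Lemma 4 provides a pair of pants $Q\subset Y$. Then $(P_1,\dots,P_m,Q)$ is a copy of one of $O_m(1)$ patterns with $m+1$ pants. The one or two shared cuffs have total length $a\le2L$, and the new cuffs have total length at most $T=a+4w=O(L)$.

Compare the weight $W$ of the larger pattern with that of the unglued one. A shared cuff of length $u\in[6,L]$ becomes an inner curve, which multiplies the weight by $u/(2\sinh(u/2))\le2Le^{-u/2}$. A new cuff of length $u$ multiplies it by $2\sinh(u/2)\le e^{u/2}$. After integration over the new lengths, the total factor is at most

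$$2Le^{-a/2}\cdot2Te^{T/2}\qquad\text{or}\qquad4L^2e^{-a/2}\cdot2e^{T/2},$$

according as one or two cuffs are shared. Both are $O(L^2e^{2w})=O(L^2e^{L-b})$. By Lemma 5, the extra pair of pants also contributes a factor $O_m(1/g)$. The product is $O_m(\epsilon)$, as required. ∎

## 6. Proof of Theorem 2

We use the method of factorial moments in the following form. Here $\|\cdot\|$ is the total variation norm of a measure, and $\operatorname{Poi}(\mu)$ is a Poisson process with intensity $\mu$.

**Lemma 7.** *Let $\xi_g$ be finite point processes with factorial moment measures $\alpha_{g,m}$. Let $\mu_g$ be measures with $\|\mu_g\|\le M$. If $\|\alpha_{g,m}-\mu_g^{\otimes m}\|\to0$ for each $m$, then $d_{\rm TV}(\xi_g,\operatorname{Poi}(\mu_g))\to0$.*

*Proof.* Let $A$ be a measurable set of configurations with exactly $n$ points. Bonferroni's inequality says that $\big|\mathbf 1_{r=0}-\sum_{j<J}(-1)^j\binom rj\big|\le\binom rJ$ for integers $r\ge0$. Apply it to each $n$-point subconfiguration of $\xi_g$ lying in $A$, with $r$ the number of remaining points. Summing and taking expectations gives

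$$\Big|\mathbb P(\xi_g\in A)-\sum_{j<J}\frac{(-1)^j}{n!\,j!}\int\mathbf 1_A(u_1,\dots,u_n)\,d\alpha_{g,n+j}\Big|\le\frac{\|\alpha_{g,n+J}\|}{n!\,J!}.$$

The same holds for $\operatorname{Poi}(\mu_g)$, whose factorial moment measures are $\mu_g^{\otimes m}$. Hence

$$\limsup_{g\to\infty}\ \sup_A\big|\mathbb P(\xi_g\in A)-\mathbb P(\operatorname{Poi}(\mu_g)\in A)\big|\le\frac{2M^{n+J}}{n!\,J!},$$

and the right side tends to $0$ as $J\to\infty$. This treats each fixed $n$. By Markov's inequality, either process has more than $n$ points with probability $O(1/n)$, which completes the proof. ∎

We also need three first-moment computations.

*The length density.* Put $t=\ell(x,y,z)$, $p=\cosh(x/2)$, $q=\cosh(y/2)$ and $K=\sinh^2(t/4)$. By (1), $\sinh(z/2)\,dz=\sinh(t/2)\,dt$ for fixed $x,y$, and $z>0$ means $pq<K$. So

$$d\eta=\frac4{\pi^2g}\sinh\frac t2\,dt\,dp\,dq\quad\text{on }\{1<p\le q,\ pq<K\}. \tag{3}$$

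Integrating out $p$ and $q$, the image of $\eta$ under $\ell$ has density $f(t)/g$, where

$$f(t)=\frac2{\pi^2}\sinh\frac t2\,(K\log K-K+1)\,\mathbf 1_{K>1}\ \sim\ \frac{te^t}{8\pi^2}\qquad(t\to\infty). \tag{4}$$

*The mass outside $D$.* Use $\sinh(u/2)\le e^{u/2}/2$ and integrate over $\{x+y<L,\ z<L\}$, first with $x<b$ and then with $z<L-b$. This gives

$$\eta(\Omega_L\setminus D)\le\frac{e^L}{2\pi^2g}\big(b+Le^{-b/2}\big). \tag{5}$$

*All figure-eights.* Let $N(L)$ be the number of figure-eights of length at most $L$. Each gives a different copy of a pattern with $k=1$ whose cuff lengths lie in $\Omega_L$. If two cuffs are glued, the integral of $W$ is at most $\int_0^Lu\,du\int_0^Le^{u/2}du\le L^2e^{L/2}$. So for $1\le L\le2\log g$, Lemma 5 gives

$$\mathbb EN(L)\le\big(1+O(L^2/g)\big)\,\eta(\Omega_L)+O(L^2e^{L/2}/g). \tag{6}$$

*Proof of Theorem 2.* Take $L=a_g+S$ and $b=2\log L$. Then $\epsilon=e^L/g=e^S/\log g\to0$.

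By (4), $f(a_g+s)/g\to e^s/(8\pi^2)$ for each $s$, and $f(a_g+s)/g=O(e^s)$ uniformly for $s\le S$. By dominated convergence,

$$\int_{-\infty}^S\Big|\frac{f(a_g+s)}g-\frac{e^s}{8\pi^2}\Big|\,ds\to0. \tag{7}$$

In particular, $\eta(\Omega_L)$ is bounded. By (5), $\eta(\Omega_L\setminus D)\to0$. Proposition 6 and Lemma 7 therefore give $d_{\rm TV}(\xi,\operatorname{Poi}(\eta|_{\Omega_L}))\to0$.

Let $\Psi_g$ be the process of triples of all figure-eights of length at most $L$. It contains $\xi$. By (6) and Proposition 6 with $m=1$, the expected number of its other points is $\mathbb EN(L)-\|\alpha_1\|=o(1)$. So $\Psi_g=\xi$ with probability tending to $1$, and

$$d_{\rm TV}\big(\Psi_g,\operatorname{Poi}(\eta|_{\Omega_L})\big)\to0. \tag{8}$$

Apply the map $\ell-a_g$ to the points of both processes. The first becomes $\Xi_g|_{(-\infty,S]}$. The second becomes a Poisson process on $(-\infty,S]$ with density $f(a_g+s)/g$. Since $d_{\rm TV}(\operatorname{Poi}(\mu),\operatorname{Poi}(\mu'))\le\|\mu-\mu'\|$, the theorem follows from (7). ∎

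This proves Theorems 1 and 2.

## 7. Arrivals, shapes and moments

This section is not needed for the main theorem. It shows that the same estimates give [H, Theorems 1.2–1.5].

### First arrivals

The probability that $\Pi$ has at least $k$ points below $S$ tends to $1$ as $S\to\infty$. So by Theorem 2, the first $k$ points of $\Xi_g$ converge in total variation to those of $\Pi$. These are distributed as $\log(8\pi^2(E_1+\dots+E_j))$ for $j\le k$, with $E_i$ independent standard exponential variables.

The shortest non-simple closed geodesic is a figure-eight [B, Theorem 4.2.4]. Writing its length as $a_g+M_g$, we obtain $\mathbb P(M_g>s)\to\exp(-e^s/(8\pi^2))$.

### Cuff shapes

Order the winding cuffs of each figure-eight by an independent fair coin, and mark its point of $\Xi_g$ by $(x,y,z)/(x+y+z)$. Let $\nu$ be the law of $(\tau/2,(1-\tau)/2,1/2)$ with $\tau$ uniform on $[0,1]$.

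**Corollary 8.** *For each $S$, the marked process can be coupled with $\operatorname{Poi}(\lambda\otimes\nu)$ so that, with probability tending to $1$, their points in $(-\infty,S]$ agree and corresponding marks differ by $O(\log\log g/\log g)$.*

*Proof.* Keep $L$ and $b$ from the proof of Theorem 2. By (8), we may replace $\Psi_g$ by $\operatorname{Poi}(\eta|_{\Omega_L})$. Random ordering halves the density (3) and removes the constraint $p\le q$. As in [H, Section 8], write $p=r^\tau$ and $q=r^{1-\tau}$, so that $dp\,dq=\log r\,dr\,d\tau$. The values of $\tau$ are therefore independent, uniform, and independent of the lengths.

The integration used for (5) shows that the part of $\Omega_L$ where $z<L-b$ or $x+y<L-b$ has mass $O(Le^{L-b/2}/g)=o(1)$. Elsewhere $x+y$ and $z$ lie in $[L-b,L]$. Since $x=2\log p+O(1)$ and $y=2\log q+O(1)$, the mark there is $(\tau/2,(1-\tau)/2,1/2)+O(b/L)$. Finally, couple the lengths using (7). ∎

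This gives vague convergence of the marked process and weak convergence of its first $k$ points. It also gives total variation convergence of the counts in finitely many cells $I\times A$, where $I$ is an interval bounded above and the boundary of $A$ in the simplex is $\nu$-null. Indeed, the $\nu$-measure of the $\delta$-neighborhood of that boundary tends to $0$ with $\delta$.

### Moments

**Corollary 9.** *There are $C,\kappa>0$ such that for all $g\ge3$ and $t\ge0$,*

$$\mathbb P(M_g\le-t)\le Ce^{-t},\qquad\mathbb P(M_g>t)\le Ce^{-\kappa t}.$$

*Moreover, $\mathbb Ee^{-M_g}\sim(\log g)/(16\pi^2)$.*

*Proof.* Put $H=\log g$ and $F(L)=\mathbb P(N(L)\ge1)$. Every surface has a figure-eight of length at most $C_*H$, for a universal $C_*\ge1$ [HSWX, Lemma 2.7]. In particular, finitely many small genera can be absorbed into $C$.

By (4) and (6), $F(L)\le\mathbb EN(L)\le CLe^L/g$ for $0\le L\le H$, where we use that $N(L)=0$ for $L<1$. Taking $L=a_g-t$ gives the first bound.

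Apply the Cauchy–Schwarz inequality to the number of collared figure-eights. Proposition 6 with $m=1,2$ gives

$$F(L)\ge\frac{\|\alpha_1\|^2}{\|\alpha_1\|+\|\alpha_2\|}\ge(1-C\epsilon)\frac{\eta(D)}{1+\eta(D)}. \tag{9}$$

Take $L=a_g+t$ with $0\le t\le H/20$, and $b=L/5$. Then $\epsilon\le L^2g^{-4/25}=O(e^{-t})$. By (4) and (5),

$$\eta(D)\ge\Big(\frac18-\frac1{10}-o(1)\Big)\frac{Le^L}{\pi^2g}\ge ce^t$$

for some $c>0$. So $\mathbb P(M_g>t)\le Ce^{-t}$ in this range. Monotonicity and $M_g\le C_*H$ give the second bound with $\kappa=1/(20C_*)$.

Now fix $0<u<1$ and take $L=uH$ and $b=\sqrt L$. Then (4), (5), (6) and (9) give $F(uH)\sim uHe^{uH}/(8\pi^2g)$. Integrating as in [H, Section 11],

$$\frac{\mathbb Ee^{-M_g}}H=\frac g{H^2}\int_0^\infty e^{-L}F(L)\,dL=\int_0^1\frac{g\,e^{-uH}F(uH)}H\,du+O(H^{-2}).$$

The last integrand is bounded and tends to $u/(8\pi^2)$, so the limit is $1/(16\pi^2)$. ∎

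By uniform integrability, the tail bounds give $\mathbb Ee^{sM_g}\to(8\pi^2)^s\,\Gamma(1+s)$ for $-1<s<\kappa$. They also give convergence of all polynomial moments of $M_g$, and hence convergence in every Wasserstein distance of finite order.
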